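\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
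\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inn}{inn}

\title[The pentagon relation and large Nielsen orbits]
{The pentagon relation and large Nielsen orbits on generalized Markoff surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
W.~Y.~Chen proved that every component of the moduli space of elliptic curves
with an absolute $\PSL_2(\bF_p)$-structure has degree at least $p$ over the
$j$-line. This bounds from below the sizes of the $\SL_2(\bZ)$-orbits of
generating triples on the surfaces $x^2+y^2+z^2-xyz=\tau+2$ over $\bF_p$.
We give a short proof for all $p$ and $\tau$. It uses no stable reduction
and no computer calculation, and the Markoff case $\tau=-2$ needs no separate
treatment.

Suppose that the monodromy group of a component has order prime to $p$. For an
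element of an inertia group at $p$, four of the five factors in the pentagon
relation of Drinfeld and Ihara then act trivially, and hence so does the fifth.
The fifth factor controls a quotient of two Jacobi sums, and Weil's theorem
converts its triviality into a positivity statement. Together with an averaging
argument, this makes $\PSL_2(\bF_p)$ a quotient of a finite group of rotations
of the sphere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Absolute structures}

Let $p$ be a prime and put $G_p:=\PSL_2(\bF_p)$. An \emph{absolute
$G_p$-structure} on an elliptic curve is a connected Galois cover, unramified
away from the origin, whose group is isomorphic to $G_p$; no isomorphism is
specified. Elliptic curves with such a structure have a coarse moduli scheme
$M(G_p)^{\mathrm{abs}}$, finite over the $j$-line. Our purpose is to give a
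simpler proof of the main theorem of \cite{Chen26}.

\begin{theorem}[Chen]\label{thm:degree}
For every prime $p$ and every connected component $X$ of
$M(G_p)^{\mathrm{abs}}_{\Qbar}$, the map $j_X\colon X\to\bA^1_j$ has degree
$d_X\ge p$.
\end{theorem}

Call the $\Aut(G_p)$-class of a generating pair $(a,b)$ of $G_p$ a \emph{sheet}.
The group $\Out^+(F_2)\cong\SL_2(\bZ)$ permutes the sheets through Nielsen
transformations. Its orbits correspond to the components $X$, and a general
fiber of $j_X$ is the corresponding orbit modulo $-I$
\cite[Theorem~2.5.2, Definition~2.5.13]{Chen24}. We will see that $-I$ fixes
every sheet. Thus $d_X$ is the size of the orbit $\Omega$, and the monodromy
group of $j_X$ is the permutation group $\Gamma_\Omega$ that $\SL_2(\bZ)$
induces on $\Omega$. A permutation group of degree less than $p$ has order prime
to $p$, so Theorem~\ref{thm:degree} follows from the next statement.

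\begin{theorem}\label{thm:monodromy}
For every prime $p$ and every $\SL_2(\bZ)$-orbit $\Omega$ of sheets, $p$ divides
$|\Gamma_\Omega|$.
\end{theorem}

For $p>7$ and non-Markoff orbits, this stronger statement is also proved in
\cite[Corollary~7.1]{Chen26}.

\subsection{Generalized Markoff equations}

Lift a generating pair to matrices $A,B\in\SL_2(\bF_p)$. The \emph{trace triple}
$(x,y,z)=(\tr A,\tr B,\tr AB)$ lies on the surface
\begin{equation}\label{eq:markoff}
 x^2+y^2+z^2-xyz=\tau+2,\qquad \tau:=\tr(ABA^{-1}B^{-1}).
\end{equation}
McCullough and Wanderley \cite{MW} conjectured that, for $p\ge13$, the number
$\tau$ determines the Nielsen class of $(A,B)$. Bourgain, Gamburd and Sarnak
\cite{BGS}, for the \emph{Markoff case} $\tau=-2$, and Kingsbury-Neuschotz
\cite{KN}, in general, showed that one class contains all but $O(p^\epsilon)$ of
the generating triples. Theorem~\ref{thm:degree} leaves no room for a second
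class once $p$ is large \cite[\S7.2]{Chen26}, and Jiang \cite{Jiang} has made the
threshold explicit. Martin \cite{MartinNielsen} proved the conjecture when
$24504480\nmid p^2-1$, and Jabara \cite{Jabara} has treated all $p\ge5$ in the
Markoff case.

In the Markoff case the orbit sizes are divisible by $p$. This was proved by
Chen \cite{Chen24}, and then by Martin \cite{Martin} with an elementary averaging
argument. Divisibility fails for general $\tau$, and the only proof of
Theorem~\ref{thm:degree} known to us is the one in \cite{Chen26}. That proof
uses the Bouw--Wewers theorem \cite{BW} on bad reduction of three-point covers.
It also analyzes stable reduction over an imperfect residue field, applies a
valuative criterion for tame stacks, and uses purity on a degenerating family.
A computer enumeration supplies a suitable cusp, and the Markoff case and the
primes $p\le7$ are treated by other means.

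The proof below replaces all of this by short arguments from three classical
theorems: the pentagon relation (Theorem~\ref{thm:ihara}), Grothendieck's theorem
on covers of degree prime to $p$ (Theorem~\ref{thm:grothendieck}), and Weil's
theorem on Jacobi sums (Theorem~\ref{thm:weil}). No result of \cite{Chen26} is
used.

\subsection{Strategy of the proof of Theorem~\ref{thm:monodromy}}

Suppose that $p\nmid|\Gamma_\Omega|$. There are four steps.

\begin{enumerate}[label={(\arabic*)}]
\item \emph{The pentagon} (\S\ref{sec:pentagon}). Each generating pair $(a,b)$
is inverted by an involution $r\in\PGL_2(\bF_p)$, and so defines a four-point
cover of the line. Let $\sigma$ lie in an inertia group at $p$, and let
$f_\sigma\in\widehat F_2$ be Ihara's element. The five factors of its pentagon
relation act on these covers. Two of them lie in groups controlled by
$\Gamma_\Omega$, and two act through dihedral groups. All these groups have
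order prime to $p$, so these four factors act trivially. The remaining factor
gives $f_\sigma(rb,a)=1$.

\item \emph{Jacobi sums} (\S\ref{sec:weil}). The pair $(rb,a)$ defines a
three-point cover, whose pullback along a double cover of the line comes from
Euler's integral. One stalk of the Euler local system is a sum of two Jacobi sum
characters. By (1) their quotient is unramified at $p$ after reduction modulo
$p$. Weil's theorem then shows that a cyclotomic lift of $\tau+2-x^2$ is totally
positive.

\item \emph{An involution} (\S\ref{sec:involution}). As $p\nmid|\Omega|$,
averaging over $\Omega$ produces a sheet with $y=0$.

\item \emph{Compactness} (\S\ref{sec:collation}). For this sheet
$\tau+2-x^2=z^2$. By (2), the pair lifts to a pair of matrices over the algebraic
integers which is unitary at every complex place. It therefore generates a
finite group, and this is impossible for $p\ge7$.
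\end{enumerate}

\subsection{Sources of the ideas}

The overall plan is Chen's \cite{Chen26}: assume that the monodromy is prime to
$p$, apply Grothendieck's theorem, and reach a contradiction at an indefinite
place of the three-point cover with traces $(x,x,\tau)$. The compactness
argument in step (4) is adapted from \cite[\S3.3]{Chen26}; compare the
classification of finite complex orbits by Dubrovin and Mazzocco \cite{DuMa}.
Step (3) extends Martin's averaging \cite{Martin}, whose weights also occur in
Bowditch's proof of McShane's identity \cite{Bowditch}. We add the observation
that the extra term for $\tau\ne-2$ sums to zero.

Realizing rigid $\PSL_2$-covers through hypergeometric curves is standard; see
Darmon \cite{Darmon}. The link between the Galois action on $\widehat F_2$ and
Jacobi sums goes back to Ihara \cite{Ihara86}. The pentagon is made to act on
tuples of group elements, for another purpose, in \cite{GT}. As far as we know,
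step (1) is new, as is the use of steps (2) and (3) in this problem.

\subsection{Organization and conventions}

Section~\ref{sec:background} collects the background.
Sections~\ref{sec:weil}, \ref{sec:pentagon} and~\ref{sec:involution} are
independent of one another, and \S\ref{sec:collation} combines them. In
\S\S\ref{sec:background}--\ref{sec:involution} the prime $p$ is odd.

We fix embeddings $\Qbar\subset\bC$ and $\Qbar\subset\Qbar_p$, and
\emph{reduction} to $\Fbar_p$ refers to the second. An \emph{inertia element} is
an element of $\Gal(\Qbar/\bQ)$ that lies in the inertia group of \emph{some}
place above $p$. Every $c\in\bF_p$ is the reduction of a unique number
$\wt c=\lambda+\lambda^{-1}$ with $\lambda\in\Qbar$ and $\lambda^{p^2-1}=1$.

\section{Generating pairs and the Galois action on $\widehat F_2$}
\label{sec:background}

\subsection{Trace coordinates}

We use the following classical facts about a pair in $\SL_2$ over an
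algebraically closed field \cite{Macbeath}, \cite[\S5.2]{Chen24}. The identity
\eqref{eq:markoff} holds, the pair is irreducible exactly when $\tau\ne2$, and an
irreducible pair is determined up to conjugacy by its trace triple. We call the
last fact \emph{trace rigidity}.

The group $G_p$ fixes no point of $\bP^1(\Fbar_p)$, so generating pairs have
$\tau\ne2$. Conjugation identifies $\PGL_2(\bF_p)$ with $\Aut(G_p)$; in
particular the centralizer of $G_p$ in $\PGL_2(\bF_p)$ is trivial. A sheet thus
determines its trace triple up to changing two signs. The number $\tau$ is
constant on each orbit. The elements $T\colon(a,b)\mapsto(a,ab)$ and
$C\colon(a,b)\mapsto(b,(ab)^{-1})$ of $\Out^+(F_2)$ act by
\[
 T(x,y,z)=(x,z,xz-y),\qquad C(x,y,z)=(y,z,x).
\]

\begin{lemma}[The inverting involution]\label{lem:r}
Let $(a,b)$ generate $G_p$, with lifts $A,B$. There is a unique
$r\in\PGL_2(\bF_p)$ that conjugates $(a,b)$ to $(a^{-1},b^{-1})$. It conjugates
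$(A,B)$ to $(A^{-1},B^{-1})$, and $r$, $ra$, $rb$ are involutions. In particular
$-I$ fixes every sheet.
\end{lemma}

\begin{proof}
Put $R:=AB-BA$. The matrices $R$, $RA$, $RB$ have trace zero and determinant
$2-\tau\ne0$. So they are not scalar, and each has square $(\tau-2)I$. This gives
$ARA=R=BRB$, and we take $r$ to be the image of $R$. Uniqueness holds because the
centralizer of $G_p$ is trivial.
\end{proof}

\begin{lemma}[Unipotent generators]\label{lem:unipotent}
If $p\nmid|\Gamma_\Omega|$, then no sheet of $\Omega$ has a coordinate $\pm2$.
Hence $a$ and $b$ have order prime to $p$ whenever $(a,b)$ represents a sheet of
$\Omega$.
\end{lemma}

\begin{proof}
Otherwise, after applying a power of $C$ and changing signs, we have $x=2$. Then
$A^n=I+n(A-I)$, so $T^p$ fixes the sheet and $\tr(A^nB)=y+n(z-y)$. By
\eqref{eq:markoff}, $(z-y)^2=\tau-2\ne0$, so these traces take $p\ge3$ values. A
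single sheet allows only the values $\pm y$. Hence $T$ has a cycle of length $p$,
contrary to the hypothesis.
\end{proof}

\subsection{Ihara's element}\label{sec:ihara}

Let $U:=\bP^1\setminus\{0,1,\infty\}$, with coordinate $s$. Puiseux series in $s$
and in $1-s$ define the tangential base points $\vec{01}$ and $\vec{10}$, with
$\Gal(\Qbar/\bQ)$ acting on the coefficients \cite[\S15]{Deligne89}. The group
$\widehat F_2:=\pi_1(U_{\Qbar},\vec{01})$ is free profinite on the standard loops
$\ell_0,\ell_1$ around $0,1$. Let $\delta$ be the path from $\vec{01}$ to
$\vec{10}$ along the unit interval, and put
\[
 f_\sigma:=\delta^{-1}\sigma(\delta)\in\widehat F_2
 \qquad(\sigma\in\Gal(\Qbar/\bQ)).
\]
For elements $g,h$ of a finite or profinite group, $f_\sigma(g,h)$ is the image
of $f_\sigma$ under $\ell_0\mapsto g$, $\ell_1\mapsto h$.

Let $\beta_1,\beta_2,\beta_3$ be the standard generators of the braid group
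$B_4$. The pure braid group modulo its center is the pure mapping class group
$\Gamma_{0,5}$ of the sphere with five punctures. The Dehn twists about
cyclically adjacent pairs of punctures are
\[
 x_{12}=\beta_1^2,\quad x_{23}=\beta_2^2,\quad x_{34}=\beta_3^2,\quad
 x_{45}=(\beta_1\beta_2)^3,\quad x_{51}=(\beta_2\beta_3)^3.
\]
Twists with disjoint index sets commute.

\begin{theorem}[Drinfeld \cite{Drinfeld}, Ihara \cite{Ihara94}]\label{thm:ihara}
Let $\sigma\in\Gal(\Qbar/\bQ)$, and let $\chi$ be the cyclotomic character.
\begin{enumerate}
\item The element $f=f_\sigma$ lies in the closed commutator subgroup of
$\widehat F_2$, and
\[
 \sigma(\ell_0)=\ell_0^{\chi(\sigma)},\qquad
 \sigma(\ell_1)=f^{-1}\ell_1^{\chi(\sigma)}f.
\]
\item In the profinite completion of $\Gamma_{0,5}$,
\begin{equation}\label{eq:pentagon}
 f(x_{12},x_{23})\,f(x_{34},x_{45})\,f(x_{51},x_{12})\,
 f(x_{23},x_{34})\,f(x_{45},x_{51})=1.
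\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Grothendieck]\label{thm:grothendieck}
If $\sigma$ is an inertia element and $g,h$ generate a finite group of order
prime to $p$, then $f_\sigma(g,h)=1$.
\end{theorem}

\begin{proof}[Source]
This is the specialization theorem \cite[Expos\'e~XIII, 2.9 and 2.10]{SGA1}, read
at the tangential base points. Let $Y\to U_{\Qbar}$ be the Galois cover defined by
$(g,h)$, of degree $n$. Let $\Lambda\subset\Qbar$ be the strict henselization of
$\bZ$ at the place in question; it is fixed by $\sigma$. By that theorem, $Y$
comes from a finite \'etale cover of $U_\Lambda$, tame along $0,1,\infty$. By
Abhyankar's lemma this cover splits completely over $\Lambda((s^{1/n}))$ and over
$\Lambda(((1-s)^{1/n}))$. So $\sigma$ acts trivially on the fibers at $\vec{01}$
and $\vec{10}$, and $\delta$ and $\sigma(\delta)$ induce the same bijection
between them.
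\end{proof}

\section{Three-point covers and the theorem of Weil}\label{sec:weil}

This section proves the following criterion, which does not involve Nielsen
orbits.

\begin{proposition}[Positivity criterion]\label{prop:positive}
Let $A\in\SL_2(\bF_p)$ have image $a\in G_p$, and let $\iota\in\PGL_2(\bF_p)$ be
an involution. Put $A':=\iota A\iota^{-1}$, $x:=\tr A$ and $\tau:=\tr AA'$, and
assume that
\begin{equation}\label{eq:generic}
 x\ne0,\pm2,\qquad \tau\ne2,\qquad \tau+2\ne x^2.
\end{equation}
If $f_\sigma(\iota,a)=1$ for every inertia element $\sigma$, then
$\wt\tau+2-\wt x^{\,2}$ is totally positive.
\end{proposition}

\subsection{Jacobi sums}

Put $m:=2(p^2-1)$, $\zeta:=e^{2\pi i/m}$ and $L:=\bQ(\zeta)$. Every inertia
element fixes $L$. For $c\in(\bZ/m)^\times$, let $\varsigma_c$ be the automorphism
$\zeta\mapsto\zeta^c$ of $L$. For an invertible function $g$ on an $L$-variety,
let $\cK(g)$ be the rank one Kummer $\Qbar_p$-sheaf of $g^{1/m}$. We normalize it
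so that its geometric Frobenius traces are the $m$th power residue symbols
$(g/\fq)$. Finally, with $\{\cdot\}$ the fractional part, put
\[
 \epsilon(\theta,\theta'):=\lfloor\{\theta\}+\{\theta'\}\rfloor\in\{0,1\}.
\]

\begin{theorem}[Weil]\label{thm:weil}
Let $k,l$ be integers with $k,l,k+l\not\equiv0\pmod m$.
\begin{enumerate}
\item The space $H^1_c\bigl(U_{\Qbar},\cK((1-s)^ks^l)\bigr)$ is a line. The
character $\psi_{k,l}$ of $\Gal(\Qbar/L)$ on it is unramified at the primes
$\fq\nmid mp$, and its value on the geometric Frobenius at $\fq$ is
\[
 J_{k,l}(\fq):=-\sum_{s\in\cO_L/\fq,\ s\ne0,1}
 \Bigl(\frac{1-s}{\fq}\Bigr)^{k}\Bigl(\frac{s}{\fq}\Bigr)^{l}.
\]
\item Extend $J_{k,l}$ multiplicatively to the ideals prime to $m$. For
$\xi\in\cO_L$ with $\xi\equiv1\pmod{m^2}$,
\[
 J_{k,l}(\xi\cO_L)=\prod_{c\in(\bZ/m)^\times}
 \varsigma_c^{-1}(\xi)^{\epsilon(-ck/m,\,-cl/m)}.
\]
\end{enumerate}
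\end{theorem}

\begin{proof}[Source]
Part (a) is the computation of the cohomology of the Fermat curve; see
\cite[\S\S4 and 6]{Deligne77}. Part (b) is the main result of \cite{Weil}. Weil's
sum differs from ours by $(-1/\fq)^{k+l}$, which is trivial on the ideals in (b).
\end{proof}

\subsection{Euler's integral}

Keep the hypotheses of Proposition~\ref{prop:positive}. Write
$\wt x=\lambda+\lambda^{-1}$ and $\wt\tau=\mu+\mu^{-1}$ with
$\lambda^{p^2-1}=\mu^{p^2-1}=1$. Choose integers $k,l$ with
\[
 \zeta^k=\mu,\qquad \zeta^{2l}=\lambda^2\mu^{-1}.
\]
By \eqref{eq:generic} we have $\lambda^2\ne1$, $\mu\ne1$ and
$\lambda^2\ne\mu^{\pm1}$. Hence $k$, $2l$ and $2k+2l$ are nonzero modulo $m$, and
Theorem~\ref{thm:weil} applies to both $(k,l)$ and $(k,l+m/2)$.

Let $V:=\bA^1_L\setminus\{\pm1\}$, with coordinate $t$. Let $\ell_+,\ell_-$ be
the generators of $\pi_1(V_{\Qbar},0)$ that follow the real axis and circle
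$1,-1$ counterclockwise. Let $\pi$ be the projection to $V$ from the surface
$\{(u,t)\in\bA^1\times V: u\ne\pm1,\ u\ne t\}$, and put
\[
 \cH:=R^1\pi_!\,\cK\bigl((1-u^2)^k(u-t)^{2l}\bigr).
\]

\begin{lemma}[The Euler local system]\label{lem:euler}
The sheaf $\cH$ is lisse of rank two. Let $\varrho$ be the corresponding
representation of $\pi_1(V,0)=\pi_1(V_{\Qbar},0)\rtimes\Gal(\Qbar/L)$.
\begin{enumerate}
\item For some $\nu\in\{\lambda,\lambda^{-1}\}$, the matrices
$\nu^{-1}\varrho(\ell_+)$ and $\nu^{-1}\varrho(\ell_-)$ have determinant one and
trace triple $(\wt x,\wt x,\wt\tau)$.
\item The restriction of $\varrho$ to $\Gal(\Qbar/L)$ is
$\psi_{k,l}\oplus\psi_{k,l+m/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\bC$, the map $\pi$ is a locally trivial family of spheres punctured at
$\pm1,t,\infty$, and the Kummer sheaf has nontrivial monodromy at all four
punctures. So $\cH$ is lisse of rank two. Its stalks are twisted homology groups,
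in which every simple arc joining two punctures defines a nonzero class
\cite[\S2]{DM}.

(a) This is the classical monodromy of Euler's integral
$\int(1-u^2)^{k/m}(u-t)^{2l/m}\,du$. When $t$ makes a small circuit of $1$, the
arc $[t,1]$ is multiplied by $\zeta^{k+2l}=\lambda^2$ and the arc $[-\infty,-1]$
is fixed. So $\varrho(\ell_+)$ has eigenvalues $\lambda^2$ and $1$, and by
symmetry so has $\varrho(\ell_-)$. When $t$ describes a large circle, the arc
$[-1,1]$ is multiplied by $\zeta^{2l}=\lambda^2\mu^{-1}$. As
$\varrho(\ell_+\ell_-)$ has determinant $\lambda^4$, its eigenvalues are
$\lambda^2\mu^{\pm1}$. Thus $\nu=\lambda$ works. The opposite sign convention
inverts all these eigenvalues, and then $\nu=\lambda^{-1}$ works.

(b) On the fiber $t=0$, the Kummer sheaf is the pullback of $\cK((1-s)^ks^l)$
along the \'etale double cover $s=u^2$ of $U$. The direct image of the constant
sheaf along this cover is $\Qbar_p\oplus\cK(s^{m/2})$. Now apply proper base
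change and the projection formula.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:positive}}\mbox{}

\emph{Step 1: the two characters are congruent on inertia.}
Define $\rho\colon\widehat F_2\to\PGL_2(\bF_p)$ by $\ell_0\mapsto\iota$ and
$\ell_1\mapsto a$, and let $\sigma$ be an inertia element. The orders of $\iota$
and $a$ are prime to $p$, so $\chi(\sigma)\equiv1$ modulo these orders. Since
$f_\sigma(\iota,a)=1$, Theorem~\ref{thm:ihara}(a) gives $\rho\circ\sigma=\rho$.

The double cover $s=t^2$ identifies $\pi_1(V_{\Qbar}\setminus\{0\},\vec{01})$
with the subgroup of $\widehat F_2$ generated by $\ell_0^2$, $\ell_1$ and
$\ell_0\ell_1\ell_0^{-1}$. Filling in $t=0$ kills $\ell_0^2$ and gives
$\pi_1(V_{\Qbar},0)$. Both operations are Galois equivariant. Since $\iota^2=1$,
we obtain a homomorphism $\rho_V\colon\pi_1(V_{\Qbar},0)\to\PGL_2(\bF_p)$ with
\[
 \rho_V(\ell_+)=a,\qquad \rho_V(\ell_-)=\iota a\iota^{-1},\qquad
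 \rho_V\circ\sigma=\rho_V.
\]

Let $\bar\varrho\colon\pi_1(V,0)\to\GL_2(\Fbar_p)$ be the reduction of $\varrho$
with respect to a stable lattice. The pair $(A,A')$ has trace triple
$(x,x,\tau)$. It is irreducible, because by \eqref{eq:markoff} the trace of its
commutator is $2+(\tau-2)(\tau+2-x^2)\ne2$. By Lemma~\ref{lem:euler}(a) and trace
rigidity, we can choose a basis in which $\bar\varrho(\ell_+)$ and
$\bar\varrho(\ell_-)$ are scalar multiples of $A$ and $A'$. The projectivization
of $\bar\varrho$ on $\pi_1(V_{\Qbar},0)$ is then $\rho_V$.

As $\rho_V\circ\sigma=\rho_V$, conjugation by $\bar\varrho(\sigma)$ multiplies
$A$ and $A'$ by scalars. These scalars are $1$, because $\tr A=\tr A'\ne0$. By
Schur's lemma $\bar\varrho(\sigma)$ is scalar. Lemma~\ref{lem:euler}(b) now shows
that the reduction
\[
 \bar\Psi\colon\Gal(\Qbar/L)\to\Fbar_p^\times
 \qquad\text{of}\qquad \Psi:=\psi_{k,l}/\psi_{k,l+m/2}
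\]
is unramified at every place above $p$.

\emph{Step 2: the two infinity types agree.}
For $c\in(\bZ/m)^\times$ put $\theta_c:=-ck/m$, $\theta'_c:=-cl/m$ and
\[
 n_c:=\epsilon(\theta_c,\theta_c')-\epsilon(\theta_c,\theta_c'+\tfrac12)
 \in\{0,\pm1\}.
\]
The character $\bar\Psi$ has finite order and is unramified outside $m$, and $L$
is totally complex. By Artin reciprocity there is an $N\ge2$ such that $\bar\Psi$
kills the Artin symbol of every $\xi\in\cO_L$ that is prime to $p$ and congruent
to $1$ modulo $m^N$. Let $e_c\colon\cO_L/p\to\Fbar_p$ be the reduction of
$\varsigma_c^{-1}$. Since every $c$ is odd, Theorem~\ref{thm:weil} gives
\[
 \prod_c e_c(\xi)^{n_c}=1
\]
for these $\xi$. By the Chinese remainder theorem, the same identity holds for
all $\xi\in(\cO_L/p)^\times$.

As $p\nmid m$, the ring $\cO_L/p$ is a product of finite fields, and the $e_c$
are its distinct homomorphisms to $\Fbar_p$. Fix a factor, of order $p^h$. The
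homomorphisms that factor through it can be listed as $e,e^p,\dots,e^{p^{h-1}}$;
let $n^{(0)},\dots,n^{(h-1)}$ be their exponents. Letting $\xi$ vary in this
factor shows that $p^h-1$ divides $\sum_in^{(i)}p^i$. This sum has absolute value
at most $(p^h-1)/(p-1)<p^h-1$, so it is zero. Reducing modulo successive powers
of $p$ shows that every $n^{(i)}$ is zero. Hence $n_c=0$ for all $c$.

\emph{Step 3: signs.}
Put $S(\theta,\theta'):=\sin\pi\theta\,\sin\pi\theta'\,\sin\pi(\theta+\theta')$,
a function of period one in each variable. If none of $\theta$, $\theta'$,
$\theta+\theta'$ is an integer, then $S(\theta,\theta')$ has the sign
$(-1)^{\epsilon(\theta,\theta')}$. So $n_c=0$ says that the following number is
positive:
\begin{align*}
 S(\theta_c,\theta'_c)\,S(\theta_c,\theta'_c+\tfrac12)
 &=\tfrac14\sin^2(\pi\theta_c)\,\sin2\pi\theta'_c\,\sin2\pi(\theta_c+\theta'_c)\\
 &=\tfrac1{16}\sin^2(\pi\theta_c)\,
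   \bigl(2\cos2\pi\theta_c-2\cos2\pi(\theta_c+2\theta'_c)\bigr).
\end{align*}
The last factor is
$\varsigma_c(\mu+\mu^{-1}-\lambda^2-\lambda^{-2})
=\varsigma_c(\wt\tau+2-\wt x^{\,2})$. It is therefore positive for every $c$.
\qed

\section{The pentagon criterion}\label{sec:pentagon}

We now show that an orbit with monodromy prime to $p$ supplies the main
hypothesis of Proposition~\ref{prop:positive}.

\begin{proposition}\label{prop:pentagon}
Suppose that $p\nmid|\Gamma_\Omega|$. Let $(a,b)$ represent a sheet of $\Omega$,
and let $r$ be as in Lemma~\ref{lem:r}. Then $f_\sigma(rb,a)=1$ for every inertia
element $\sigma$.
\end{proposition}

\subsection{The action on quadruples}

Let $\Phi:=\langle\gamma_1,\gamma_2,\gamma_3,\gamma_4\mid
\gamma_1\gamma_2\gamma_3\gamma_4=1\rangle$. In Artin's action of $B_4$ on $\Phi$,
the generator $\beta_i$ sends $(\gamma_i,\gamma_{i+1})$ to
$(\gamma_i\gamma_{i+1}\gamma_i^{-1},\gamma_i)$ and fixes the other two
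generators. The full twist on a block of consecutive strands conjugates the
generators in the block by their product, and fixes the others. In particular the
center of $B_4$ acts trivially, so $\Gamma_{0,5}$ acts on $\Phi$. Writing
$\inn(\gamma)$ for $\gamma'\mapsto\gamma\gamma'\gamma^{-1}$, we have
\begin{equation}\label{eq:inner}
 x_{45}=\inn(\gamma_4^{-1}),\qquad x_{51}=\inn(\gamma_1^{-1}),\qquad
 x_{12}x_{34}^{-1}=\inn(\gamma_1\gamma_2)
\end{equation}
as automorphisms of $\Phi$.

By precomposition, $\Gamma_{0,5}$ acts on the right on the finite set of
homomorphisms $\Phi\to\PGL_2(\bF_p)$. We view these as quadruples
$g=(g_1,g_2,g_3,g_4)$ with product one. The action commutes with simultaneous
conjugation. Let $\cS$ be the set of quadruples such that $g_1,g_3,g_4$ are
involutions and
\[
 (a,b):=(g_4g_3,\,g_4g_1)
\]
is a generating pair of $G_p$ whose sheet lies in $\Omega$. For such a quadruple
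$g_4$ inverts $a$ and $b$. By Lemma~\ref{lem:r}, the elements of $\cS$ are
exactly the quadruples
\[
 (rb,\ rba,\ ra,\ r),
\]
one for each pair $(a,b)$ representing a sheet of $\Omega$. Thus $\PGL_2(\bF_p)$
acts freely on $\cS$ by conjugation, with quotient $\Omega$.

Each twist replaces every $g_i$ by a conjugate. The relations $g_1g_2=a$,
$g_2g_3=b^{-1}$ and $g_3g_4=a^{-1}$ show that $x_{12}$, $x_{23}$ and $x_{34}$ send
$(a,b)$ to
\[
 (a,\,a^{-1}ba^{-1}),\qquad (bab,\,b),\qquad (a,\,a^{-2}b),
\]
respectively. These are Nielsen transformations of determinant one. The twists
$x_{45}$ and $x_{51}$ conjugate the whole quadruple. Hence all five twists
preserve $\cS$, and they act on $\Omega$ through elements of $\Gamma_\Omega$.

\subsection{Proof of Proposition~\ref{prop:pentagon}}

Let $f:=f_\sigma$. We compute the action on $\cS$ of each factor of
\eqref{eq:pentagon}.

\emph{The factors $f(x_{12},x_{23})$ and $f(x_{23},x_{34})$.}
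Let $Q$ be the permutation group on $\cS$ generated by $x_{12}$ and $x_{23}$. Its
elements leave the entry $g_4$ unchanged. Let $q\in Q$ satisfy $q^p=1$. Since
$p\nmid|\Gamma_\Omega|$, it acts trivially on $\Omega$. So for each $g\in\cS$
there is an $h\in\PGL_2(\bF_p)$ with $g\cdot q=hgh^{-1}$. Then
$g\cdot q^n=h^ngh^{-n}$ for all $n$, and freeness gives $h^p=1$. Moreover $h$
commutes with the involution $g_4$. The centralizer of an element of order $p$ in
$\PGL_2(\bF_p)$ has the odd order $p$, so $h=1$. Thus $q=1$, and $|Q|$ is prime
to $p$ by Cauchy's theorem.

By Theorem~\ref{thm:grothendieck}, $f(x_{12},x_{23})$ acts trivially on $\cS$.
The twists $x_{23}$ and $x_{34}$ leave the involution $g_1$ unchanged, so the
same argument applies to $f(x_{23},x_{34})$.

\emph{The other three factors.}
Since $f$ lies in the closed commutator subgroup, its value does not change when
one argument is multiplied by an element that commutes with both. Hence
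\[
 f(x_{34},x_{45})=f(x_{34}x_{12}^{-1},x_{45}),\qquad
 f(x_{51},x_{12})=f(x_{51},x_{12}x_{34}^{-1}).
\]
By \eqref{eq:inner}, both arguments of each remaining factor now act on $\Phi$ as
inner automorphisms. For a word $w$, the automorphism
$w(\inn\gamma,\inn\gamma')=\inn w(\gamma,\gamma')$ conjugates a quadruple $g$ by
$w(g(\gamma),g(\gamma'))$. By continuity the same holds for $f$. So
$f(x_{34},x_{45})$, $f(x_{45},x_{51})$ and $f(x_{51},x_{12})$ conjugate the
quadruple of $(a,b)$ by
\[
 f(a^{-1},r),\qquad f(r,rb),\qquad f(rb,a),
\]
respectively. The dihedral groups $\langle a,r\rangle$ and $\langle b,r\rangle$
have order prime to $p$ by Lemma~\ref{lem:unipotent}. By
Theorem~\ref{thm:grothendieck} the first two of these elements are trivial, for
every quadruple in $\cS$.

\emph{Conclusion.}
Four factors of \eqref{eq:pentagon} act trivially on $\cS$, and hence so does
$f(x_{51},x_{12})$. Thus $f(rb,a)$ centralizes $a$ and $b$, and so it is trivial.
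\qed

\section{Existence of an involution}\label{sec:involution}

\begin{lemma}\label{lem:zero}
If $p\nmid|\Omega|$, then $\Omega$ contains a sheet with $y=0$.
\end{lemma}

\begin{proof}
Suppose not. Since $C$ permutes $\Omega$, no coordinate vanishes on $\Omega$. The
expressions
\[
 \phi_1:=\frac{x}{yz},\qquad \phi_2:=\frac{y}{xz},\qquad
 \phi_3:=\frac{z}{xy},\qquad \eta:=\frac1{xyz}
\]
are unchanged when two signs change, so they are functions $\Omega\to\bF_p$. Put
$\kappa:=\tau+2$, so that $\kappa\ne4$. Equation \eqref{eq:markoff} and the formula
for $T$ give
\begin{equation}\label{eq:weights}
 \phi_1+\phi_2+\phi_3=1+\kappa\eta,\qquad \phi_2+\phi_3\circ T=1.
\end{equation}
The three functions $\phi_i$ have the same sum over $\Omega$, because $C$ permutes
them. By the second identity this sum is $|\Omega|/2$. Summing the first identity
gives
\[
 \tfrac12|\Omega|=\kappa\sum_\Omega\eta\qquad\text{in }\bF_p.
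\]

We claim that $\eta$ sums to zero over each cycle of $T$. The function $x^2$ is
constant on the cycle, and $\phi_1=x^2\eta$. So \eqref{eq:weights} gives
\[
 (\kappa-x^2)\,\eta=\phi_3-\phi_3\circ T.
\]
If $x^2\ne\kappa$, the sum telescopes. If $x^2=\kappa$, then $\phi_3$ is constant
on the cycle, and so is $\omega^2=x^2\phi_3^2$, where $\omega:=z/y$. In this case
\eqref{eq:markoff} reads $x=\omega+\omega^{-1}$. Hence $\omega^2\ne1$, because
$\kappa\ne4$. Also $xz-y=\omega^2y$, so $\eta\circ T=\omega^{-2}\eta$, and the sum
over the cycle is again zero.

Thus $p$ divides $|\Omega|$, a contradiction.
\end{proof}

\section{Collation}\label{sec:collation}

\begin{proof}[Proof of Theorems~\ref{thm:monodromy} and~\ref{thm:degree}]
\emph{The prime $2$.} The group $G_2\cong S_3$ has three sheets, distinguished by
which one of $a,b,ab$ has order three. The element $-I$ fixes each of them, $C$
permutes them cyclically, and $T$ exchanges two of them. So there is a single
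orbit, and $\Gamma_\Omega\cong S_3$.

\emph{Choice of a sheet.} Let $p$ be odd, and suppose that
$p\nmid|\Gamma_\Omega|$. Then $p\nmid|\Omega|$, so Lemma~\ref{lem:zero} provides
a pair $(a,b)$ in the orbit, with lifts $A,B$ and trace triple $(x,0,z)$. Thus
$b$ is an involution and
\[
 \tau+2=x^2+z^2.
\]
Neither $x$ nor $z$ is zero, since $G_p$ is not generated by two involutions.
Neither is $\pm2$, by Lemma~\ref{lem:unipotent}. For $p=3$ no such $x$ exists.
For $p=5$ we get $x^2=z^2=1$, so that $a^3=b^2=(ab)^3=1$. This makes $G_5$ a
quotient of $A_4$, which is absurd. We may therefore assume that $p\ge7$.

\emph{Positivity.} Put $\iota:=rb$, an involution by Lemma~\ref{lem:r}. By the
same lemma $A':=\iota A\iota^{-1}$ equals $B^{-1}A^{-1}B$, so $\tr AA'=\tau$. The
conditions \eqref{eq:generic} hold, since $\tau+2-x^2=z^2\ne0$. By
Propositions~\ref{prop:pentagon} and~\ref{prop:positive}, the algebraic integer
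$\wt\tau+2-\wt x^{\,2}$ is totally positive. It reduces to $z^2$. Let $Z$ be its
square root that reduces to $z$; this is a totally real algebraic integer.

\emph{Compactness.} Write $\wt x=\lambda+\lambda^{-1}$ as before. The matrices
\[
 \wt A:=\begin{pmatrix}\lambda&0\\-Z&\lambda^{-1}\end{pmatrix},\qquad
 \wt B:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
lie in $\SL_2(\cO_K)$ for a number field $K$. Their trace triple is $(\wt x,0,Z)$
and their commutator has trace $\wt\tau$. Let $\Delta$ be the group they
generate. By trace rigidity their reductions are conjugate to $(A,B)$ over
$\Fbar_p$, so $G_p$ is a quotient of $\Delta/\{\pm I\}$.

Fix any embedding $K\to\bC$. Under it $\wt x$ and $Z$ are real, and
$\wt x^{\,2}+Z^2=\wt\tau+2<4$, because $\wt\tau=\mu+\mu^{-1}$ for a root of unity
$\mu\ne1$. Choose a real $w$ with $\wt x^{\,2}+Z^2+w^2=4$. The unit quaternions
$(\wt x-Z\mathbf i+w\mathbf j)/2$ and $\mathbf i$, viewed in $\mathrm{SU}(2)$,
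have trace triple $(\wt x,0,Z)$. By trace rigidity $\Delta$ is conjugate into
$\mathrm{SU}(2)$ under this embedding.

The entries of the elements of $\Delta$ thus lie in $\cO_K$ and are bounded under
every embedding, so $\Delta$ is finite. Hence $G_p$ is a quotient of a finite
subgroup of $\mathrm{SO}(3)$. Such a subgroup is cyclic, dihedral, or of order at
most $60$. But for $p\ge7$ the group $G_p$ is nonsolvable and has order greater
than $60$. This contradiction proves Theorem~\ref{thm:monodromy}.

\emph{The degree bound.} Let $X$ be the component attached to $\Omega$. Since $-I$
fixes every sheet, $d_X=|\Omega|$. The order of $\Gamma_\Omega$ divides $d_X!$ and
is divisible by $p$. Therefore $d_X\ge p$.
\end{proof}

\end{document}
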